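\documentclass[a4paper]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[british]{babel}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\sm}{\setminus}
\newcommand{\G}{\Gamma}
\newcommand{\Gnp}{G(n,p)}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title[Monochromatic cycle partitions in random graphs: a short proof]{Monochromatic cycle partitions in random graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lang and Lo proved that if $p \ge 2^9r^5n^{-1/(2r)}$, then with high probability $1000r^4\log r$ monochromatic cycles suffice to partition the vertex set of $\Gnp$, however its edges are coloured with $r$ colours.
Their argument rests on the sparse regularity lemma and the sparse blow-up lemma.
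We give a short proof that uses neither.
A single lemma, proved by depth-first search, supplies both an absorber of linear size and the cycles that cover almost all other vertices.
\end{abstract}

\maketitle

\section{Introduction}
Many Ramsey-type theorems remain true when the complete graph is replaced by a sparse random graph.
If the structure sought is spanning, the proof of such a statement often needs heavy machinery.
This paper shows that for monochromatic cycle partitions the machinery can be avoided.

A \emph{monochromatic cycle partition} of an edge-coloured graph is a family of monochromatic cycles in which each vertex appears exactly once.\footnote{As is customary, single vertices and single edges count as cycles. So does the empty graph, which can always be discarded.}
Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP91} found such a partition with $O(r^2\log r)$ cycles in every $r$-edge-coloured complete graph, and conjectured that $r$ cycles are enough.
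Bessy and Thomass\'e~\cite{BT10} confirmed this for $r=2$, while Pokrovskiy~\cite{Pok14} refuted it for $r \ge 3$.
Recently Li and Wang~\cite{LW26} obtained a lower bound that is superlinear in~$r$.
For large complete graphs, Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS06} reduced the upper bound to $100r\log r$.
Other host graphs that have been studied include those of bounded independence number~\cite{Sar11} and those of large minimum degree~\cite{DP26,KLLP21}.

For the binomial random graph $\Gnp$, Bal and DeBiasio~\cite{BD17} showed that the number of cycles needed is unbounded if $p=o((\log n/n)^{1/r})$.
Kor\'andi, Mousset, Nenadov, \v{S}kori\'c and Sudakov~\cite{KMN+18} proved that for $p \ge n^{-1/r+\varepsilon}$, with high probability (w.h.p.), $O(r^8\log r)$ monochromatic cycles cover all vertices, provided that the cycles may overlap.
They asked for disjoint cycles, and Lang and Lo~\cite{LL21} answered as follows.

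\begin{theorem}[Lang and Lo~\cite{LL21}]\label{thm:main}
Fix $r\ge 2$, and suppose that $p=p(n)\ge 2^9r^5n^{-1/(2r)}$.
Then w.h.p.\ every $r$-edge-colouring of $\G\sim\Gnp$ has a monochromatic cycle partition with at most $1000r^4\log r$ cycles.
\end{theorem}

The proof in~\cite{LL21}, which is the only one we know of, combines the sparse regularity lemma with a regularity inheritance lemma and the blow-up lemma for random graphs~\cite{ABH+16}.
It also imports the approximate covering lemma of~\cite{KMN+18}.
We prove Theorem~\ref{thm:main} without any of these four tools.
Only two results are quoted, and the original proof uses both as well: Chernoff's inequality, and S\'ark\"ozy's theorem~\cite{Sar11} on graphs of bounded independence number.
The latter serves only to cover two small sets of exceptional vertices.

Our plan is the absorbing scheme of Erd\H{o}s, Gy\'arf\'as and Pyber, and our absorber is their triangle cycle.
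The new ingredient is Lemma~\ref{lem:key}, which makes the scheme work in a sparse graph.
It is obtained by iterating a weighted form of a depth-first search argument of Krivelevich~\cite{Kri19}.
The treatment of the exceptional vertices (Lemmas~\ref{lem:small} and~\ref{lem:exceptional}) follows Lang and Lo, who in turn build on~\cite{KMN+18}.
We include full proofs of these two lemmas.

\section{Notation}
For vertex sets $S$ and $U$ of $\G$, let $N^*(S,U)$ consist of the vertices of $U$ that are adjacent to all of $S$, and put $\deg^*(S,U)=|N^*(S,U)|$.
The set of vertices used by a family $\cC$ of cycles is $V(\cC)$.
A cycle \emph{alternates} between two disjoint sets if its vertices lie in these sets in turn, with equally many in each.
Thus an alternating cycle may be empty or an edge, but it is never a single vertex.
The expression $a=(1\pm\alpha)b$ means $|a-b|\le\alpha b$, and logarithms are natural.

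Throughout, $r$ and $p$ are as in Theorem~\ref{thm:main}, $\G\sim\Gnp$, and $n$ is large in terms of~$r$.
We set
\[
\beta=r^{-16r},\qquad m_k=\lceil 200kp^{-k}\log n\rceil \ \text{ for } k\in[r+1],\qquad m=m_1 .
\]
Since $p^{r+1}n\ge n^{1-(r+1)/(2r)}\ge n^{1/4}$, we have
\begin{equation}\label{eq:m}
m_k=o(n) \ \text{ for all } k\in[r+1] \qquad\text{and}\qquad m=o(p^rn).
\end{equation}

\section{Proof outline}
Theorem~\ref{thm:main} follows from four lemmas.
The first says that any set $W$ can be almost covered by few cycles, as long as we may borrow vertices from a set $U$ of linear size.

\begin{lemma}\label{lem:almost}
W.h.p.\ the following is true for every $r$-edge-colouring of $\G$.
If $U$ and $W$ are disjoint vertex sets and $|U|\ge\beta n$, then $\G[U\cup W]$ contains at most $370r^4\log r$ disjoint monochromatic cycles that miss at most $13r^2m$ vertices of~$W$.
\end{lemma}

The second lemma provides the absorber.
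It contains a set $U$ from which we can borrow freely, because one further cycle covers whatever remains of the absorber.

\begin{lemma}\label{lem:absorber}
W.h.p.\ the following is true for every $r$-edge-colouring of $\G$.
Each set $X$ of at least $n/2$ vertices has subsets $U\subseteq Q\subseteq X$ such that $|U|\ge3\beta n$ and, for every $U'\subseteq U$, some monochromatic cycle has vertex set $Q\sm U'$.
\end{lemma}

The vertices missed in Lemma~\ref{lem:almost} are covered by the third lemma, a variant of \cite[Lemma~5.3]{LL21}.

\begin{lemma}\label{lem:small}
W.h.p.\ the following is true for every $r$-edge-colouring of $\G$ and every integer $t\ge m$.
Let $U$ and $W$ be disjoint vertex sets such that $|W|\le t$ and $\deg^*(S,U)\ge10r^3t$ for all $r$-sets $S\subseteq W$.
Then $\G[U\cup W]$ contains at most $300r^4\log r$ disjoint monochromatic cycles that cover~$W$.
\end{lemma}

The position of the absorber depends on the colouring, so some $r$-sets may have too few common neighbours in it.
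The fourth lemma, a variant of \cite[Lemma~4.4]{LL21}, shows that a small set meets all of them.
We will cover this set first.

\begin{lemma}\label{lem:exceptional}
W.h.p., for every vertex set $U$ with $|U|\ge\beta n$, there is a set $Y$ of at most $2000r^3p^{-r}$ vertices such that $\deg^*(S,U)\ge\beta p^rn/2$ for all $r$-sets $S$ disjoint from $U\cup Y$.
\end{lemma}

Lemma~\ref{lem:exceptional} is proved in Section~\ref{sec:tools}, and Lemmas~\ref{lem:almost}--\ref{lem:small} are proved in Sections~\ref{sec:almost}--\ref{sec:small}.
We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Before revealing $\G$, fix a set $R$ of $\lfloor n/2\rfloor$ vertices.
For each $r$-set $S$, the variable $\deg^*(S,R)$ is binomial with mean $(1/2-o(1))p^rn$, and $p^rn\ge\sqrt n$.
By Chernoff's inequality (Lemma~\ref{lem:chernoff}) and a union bound, w.h.p.
\begin{equation}\label{eq:R}
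\deg^*(S,R)\ge p^rn/3\quad\text{for all $r$-sets } S\subseteq V(\G).
\end{equation}
Assume that \eqref{eq:R} and the conclusions of the four lemmas hold, and let an $r$-edge-colouring of $\G$ be given.

Take $U\subseteq Q\subseteq V(\G)\sm R$ from Lemma~\ref{lem:absorber}, and split $U$ into sets $U_1$ and $U_2$ of size at least $\beta n$ each.
Let $Y$ be the set that Lemma~\ref{lem:exceptional} gives for $U_2$.

We begin with $W_1=Y\sm Q$.
Put $t=\lfloor p^rn/(40r^3)\rfloor$.
Then $t\ge m$ by~\eqref{eq:m}, and $|W_1|\le t$ because
\begin{equation}\label{eq:p}
p^{2r}n\ge 80000r^6 .
\end{equation}
By~\eqref{eq:R}, every $r$-set has at least $p^rn/3-t\ge10r^3t$ common neighbours in $R\sm W_1$.
So Lemma~\ref{lem:small} covers $W_1$ by a family $\cC_1$ of cycles inside $R\cup W_1$.
These cycles avoid~$Q$.

Next, apply Lemma~\ref{lem:almost} to $U_1$ and $W_2=V(\G)\sm(Q\cup V(\cC_1))$.
This gives a family $\cC_2$ of cycles inside $U_1\cup W_2$ such that $W_3=W_2\sm V(\cC_2)$ has at most $13r^2m$ vertices.

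The set $W_3$ is disjoint from $U_2\cup Y$.
Hence each of its $r$-subsets has at least $\beta p^rn/2$ common neighbours in $U_2$, which exceeds $10r^3\cdot13r^2m$ by~\eqref{eq:m}.
Lemma~\ref{lem:small}, with $13r^2m$ in place of $t$, covers $W_3$ by a family $\cC_3$ of cycles inside $U_2\cup W_3$.

The cycles in $\cC_1\cup\cC_2\cup\cC_3$ are monochromatic and disjoint.
They cover $V(\G)\sm Q$ and meet $Q$ only in $U$.
By the choice of $Q$, one more monochromatic cycle completes the partition.
The total number of cycles is at most
\[
(300+370+300)r^4\log r+1\le1000r^4\log r. \qedhere
\]
\end{proof}

We remark that the lower bound on $p$ is needed only for $p^{r+1}n\ge n^{1/4}$ and for~\eqref{eq:p}.
So the factor $2^9r^5$ in Theorem~\ref{thm:main} may be replaced by~$50$.

\section{Probabilistic tools}\label{sec:tools}
We use Chernoff's inequality in the following form.

\begin{lemma}[{\cite[Corollary~2.3]{JLR00}}]\label{lem:chernoff}
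If $Z$ is a binomial random variable with mean $\mu$ and $0<\alpha\le3/2$, then $\mathbb{P}(|Z-\mu|\ge\alpha\mu)\le2e^{-\alpha^2\mu/3}$.
\end{lemma}

All four lemmas of the previous section follow from one standard property of the random graph.

\begin{lemma}\label{lem:density}
W.h.p.\ the following is true for all $k\in[r+1]$.
Let $\cS$ be a family of disjoint $k$-sets of vertices, and let $Y$ be a vertex set disjoint from all of them.
If $|Y|\ge m_k$ and $|\cS|\ge200p^{-k}\log(en/|Y|)$, then
\[
\sum_{S\in\cS}\deg^*(S,Y)=(1\pm1/4)p^k|\cS||Y| .
\]
In particular, this estimate holds whenever $|\cS|,|Y|\ge m_k$.
\end{lemma}

\begin{proof}
Fix $k$ and admissible sizes $s=|\cS|$ and $y=|Y|$, and put $\mu=p^ksy$.
The two size conditions give $n^{ks}\le e^{\mu/200}$ and $(en/y)^y\le e^{\mu/200}$.
So there are at most $e^{\mu/100}$ choices for $(\cS,Y)$.
For each choice the sum is binomial with mean $\mu$, since distinct pairs $(S,v)\in\cS\times Y$ involve disjoint sets of potential edges.
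By Lemma~\ref{lem:chernoff}, the probability that some choice violates the estimate is at most
\[
2e^{\mu/100-\mu/48}\le2e^{-\mu/100}\le2n^{-2ks}\le2n^{-400},
\]
where we used $s\ge200$.
It remains to sum over the at most $(r+1)n^2$ triples $(k,s,y)$.
\end{proof}

For the rest of the paper, we assume that $\G$ has the property in Lemma~\ref{lem:density}, and we fix an arbitrary colouring of its edges with colours from~$[r]$.

\begin{proof}[Proof of Lemma~\ref{lem:exceptional}]
Among the $r$-sets outside $U$ that have fewer than $\beta p^rn/2$ common neighbours in $U$, choose a maximal family $\cS$ of disjoint ones.
Lemma~\ref{lem:density}, applied to $\cS$ and $U$, forces
\[
|\cS|<200p^{-r}\log(e/\beta)=200p^{-r}(1+16r\log r)\le2000r^2p^{-r}.
\]
By maximality, the union $Y$ of the members of $\cS$ is as required.
\end{proof}

\section{Proof of Lemma~\ref{lem:almost}}\label{sec:almost}
We start by showing that in any graph, a set of roughly prescribed weight can be cut off by a single cycle.
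The argument is that of Krivelevich~\cite{Kri19}, except that only the vertices of $W$ are counted.

\begin{lemma}\label{lem:dfs}
Let $G$ be a bipartite graph with classes $W$ and $U$, and let $h$ be an integer with $1\le h\le|W|$.
Then there are a set $D\subseteq V(G)$ with $h\le|D\cap W|\le2h$ and a cycle $C$ alternating between $W$ and $U$ such that every neighbour of a vertex of $D$ lies in $D\cup V(C)$.
\end{lemma}

\begin{proof}
Depth-first search yields a rooted spanning forest of $G$ such that each edge of $G$ joins a vertex to one of its ancestors.
Turn the forest into a tree by adding a new vertex $x_0$ as the parent of all roots.
Let the \emph{weight} of a vertex set be the number of its elements in $W$.

Choose a vertex $x$, as far from $x_0$ as possible, whose proper descendants have total weight at least $h$.
(The vertex $x_0$ itself has this property.)
The subtree rooted at any child of $x$ then has weight at most $h$.
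Adding such subtrees one at a time, we reach a vertex set $D$ of weight between $h$ and $2h$.

Every neighbour of $D$ in $V(G)\sm D$ is $x$ or an ancestor of $x$.
If there is no such neighbour, let $C$ be empty.
Otherwise, let $y$ be the one closest to $x_0$, and let $z\in D$ be adjacent to $y$.
The tree path from $y$ down to $z$ lies in $G$ and passes through $x$, so it contains every neighbour of $D$ outside $D$.
Together with the edge $zy$ it forms the required cycle, which may be a single edge.
\end{proof}

We now iterate Lemma~\ref{lem:dfs}, much as in the proof of P\'osa's theorem on cycle partitions~\cite{Pos63}.
The point is that when $W$ is small, the cycles are too short to contain most of the neighbours of $D\cap W$.
These neighbours must then lie in $D$ itself.
So every step removes a fixed proportion of $U$, and the number of steps is bounded.
We let $k$-sets play the part of the vertices of $W$, since we need $k=1$ here and $k=r+1$ in the next section.

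\begin{lemma}\label{lem:key}
Let $k\in[r+1]$ and $0<\gamma\le1$, and let $U\subseteq V(\G)$ satisfy $\gamma|U|\ge2m_k$.
Let $\cS$ be a family of at most $\gamma|U|/4$ disjoint $k$-sets in $V(\G)\sm U$.
Suppose that each $S\in\cS$ is assigned a colour $c(S)\in[r]$ and a set $P(S)\subseteq N^*(S,U)$ with $|P(S)|\ge\gamma p^k|U|$.
Let $G$ be the bipartite graph with classes $\cS$ and $U$ in which $S$ has neighbourhood $P(S)$.

Then $G$ contains at most $2r/\gamma$ disjoint cycles, each alternating between $U$ and a colour class of $\cS$, that miss at most $6rm_k/\gamma$ members of~$\cS$.
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{eq:expand}
\text{any $m_k$ members of $\cS$ together have at least $3\gamma|U|/4$ neighbours in $G$.}
\end{equation}
If not, their neighbours lie in a set $Y\subseteq U$ of size $\lceil3\gamma|U|/4\rceil\ge m_k$.
Lemma~\ref{lem:density} then gives $m_k\gamma p^k|U|\le\frac54p^km_k|Y|$.
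Thus $\gamma|U|\le\frac{15}{16}\gamma|U|+\frac54$, which contradicts $\gamma|U|\ge2m_k>20$.

We treat the $r$ colour classes of $\cS$ one after another.
Let $W$ be the current class.
Let $G_1$ be the subgraph of $G$ induced by $W$ and all vertices of $U$ that are not on a cycle chosen for an earlier class.
As long as $G_j$ contains at least $m_k$ members of $W$, apply Lemma~\ref{lem:dfs} to $G_j$ with $h=m_k$.
Call the resulting set $D_j$, add the resulting cycle $C_j$ to our collection, and put $G_{j+1}=G_j-(D_j\cup V(C_j))$.

Suppose that $u\in U$ is adjacent in $G$ to some $S\in D_j\cap W$, and that $u$ lies on none of the cycles chosen up to and including $C_j$.
We show that $u\in D_j$.
We cannot have $u\in D_i$ with $i<j$, since then its neighbour $S$ would have been deleted in step~$i$.
Hence $u$ is a vertex of $G_j$, and $u\in D_j$ by the choice of $D_j$ and $C_j$.

All chosen cycles, over all classes, are disjoint and alternating.
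So together they contain at most $|\cS|\le\gamma|U|/4$ vertices of $U$.
With~\eqref{eq:expand}, we obtain $|D_j\cap U|\ge\gamma|U|/2$.
As the sets $D_1,D_2,\dots$ are disjoint, there are at most $2/\gamma$ steps for the class $W$.
An uncovered member of $W$ lies in some $D_j$ or in the final graph, so there are at most $2m_k\cdot2/\gamma+m_k\le6m_k/\gamma$ of them.
Summing over the classes proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:almost}]
We first derive the following statement, which takes the place of \cite[Lemma~2.1]{KMN+18}.
\begin{itemize}
\item[$(\ast)$] Let $U'$ and $W'$ be disjoint vertex sets with $|U'|\ge4rm$ and $|W'|\le|U'|/(8r)$.
Then there are at most $4r^2$ disjoint monochromatic cycles, alternating between $U'$ and $W'$, that miss at most $13r^2m$ vertices of~$W'$.
\end{itemize}
By Lemma~\ref{lem:density}, fewer than $m$ vertices of $W'$ have fewer than $p|U'|/2$ neighbours in~$U'$.
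Every other $w\in W'$ is joined in a single colour $c(w)$ to a set $P(w)$ of at least $p|U'|/(2r)$ vertices of $U'$.
Applying Lemma~\ref{lem:key} to these vertices, with $k=1$ and $\gamma=1/(2r)$, gives~$(\ast)$.

Now we cover $W$ in rounds.
Let $X$ be the set of its vertices that are still uncovered.
If $|X|>\beta n/(8r)$, split $X$ into $W'$ and $U'$ with $|W'|=\lfloor|X|/(9r)\rfloor$, and apply~$(\ast)$.
As $m=o(n)$, the new cycles cover at least $2(|W'|-13r^2m)\ge|X|/(5r)$ vertices of~$X$.
So at most $e^{-j/(5r)}n$ vertices remain after $j$ rounds.
Since $8r/\beta\le r^{18r}$, after at most $90r^2\log r+1$ rounds we have $|X|\le\beta n/(8r)\le|U|/(8r)$.

Finally, apply $(\ast)$ with $U'=U$ and $W'=X$.
At most $13r^2m$ vertices of $W$ stay uncovered, and we have used at most $4r^2(90r^2\log r+2)\le370r^4\log r$ cycles.
\end{proof}

\section{Proof of Lemma~\ref{lem:absorber}}\label{sec:absorber}
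We find many disjoint edges that each lie in many monochromatic triangles, and then string them together using Lemma~\ref{lem:key}.
Put $\gamma=r^{-6r}$.
For all $r\ge2$ we have $15(3r)^{r+1}\le r^{6r}$ and $123r\le r^{4r}$, that is,
\begin{equation}\label{eq:gamma}
(3r)^{-(r+1)}/5\ge3\gamma\qquad\text{and}\qquad\gamma^2/(41r)\ge3\beta .
\end{equation}

Call an $(r+1)$-set $S\subseteq X$ a \emph{spine} if there are two vertices $x_S,y_S\in S$, a colour $c(S)$ and a set $L(S)\subseteq N^*(S,X)$ with $|L(S)|\ge3\gamma p^{r+1}n$ such that $x_Sy_Su$ is a triangle of colour $c(S)$ for every $u\in L(S)$.
For each spine we fix one such choice.
The Erd\H{o}s--Szekeres proof of Ramsey's theorem~\cite{ES35} shows that spines are plentiful.

\begin{claim}\label{cl:spine}
Every set $X_0\subseteq X$ with $|X_0|\ge n/5$ contains a spine.
\end{claim}

\begin{proof}
In any set $Z$ of at least $2m$ vertices, some vertex has at least $\frac34p(|Z|-m)\ge p|Z|/3$ neighbours in $Z$.
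This is Lemma~\ref{lem:density} with $k=1$, applied to $m$ vertices of $Z$ and the rest of $Z$.

For $j=1,\dots,r+1$ in turn, we can therefore choose a vertex $v_j\in X_{j-1}$, a colour $c_j$ and a set $X_j\subseteq X_{j-1}\sm\{v_j\}$ with $|X_j|\ge p|X_{j-1}|/(3r)$ such that $v_j$ is joined to all of $X_j$ in colour $c_j$.
Indeed, at each step $|X_{j-1}|\ge(p/(3r))^rn/5\ge2m$ by~\eqref{eq:m}.

There are $a<b$ with $c_a=c_b$.
Then $v_av_bu$ is a triangle of this colour for each $u\in X_{r+1}$.
All vertices of $X_{r+1}$ are common neighbours of $v_1,\dots,v_{r+1}$, and $|X_{r+1}|\ge3\gamma p^{r+1}n$ by~\eqref{eq:gamma}.
Thus $\{v_1,\dots,v_{r+1}\}$ is a spine.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:absorber}]
Split $X$ into sets $A$ and $B$ by tossing a fair coin for each vertex.
There are at most $n^{r+1}$ spines, and each has $|L(S)|\ge3\gamma n^{1/4}$.
By Lemma~\ref{lem:chernoff} and a union bound, we can fix an outcome in which $|A|,|B|\ge0.24n$ and, for every spine $S$, the set $P(S)=L(S)\cap B$ has at least $\gamma p^{r+1}n$ vertices.

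Using Claim~\ref{cl:spine}, greedily pick a family $\cS$ of $\lfloor\gamma n/20\rfloor$ disjoint spines in $A$.
This is possible because they occupy at most $(r+1)\gamma n/20\le0.04n$ vertices.
Note that $|\cS|\le\gamma|B|/4$.
So, in view of~\eqref{eq:m}, Lemma~\ref{lem:key} applies with $k=r+1$ and with $B$ in place of $U$.
It gives at most $2r/\gamma$ cycles that cover all but $o(n)$ members of~$\cS$.
By~\eqref{eq:gamma}, one of them, say $S_1u_1S_2u_2\dots S_su_sS_1$, satisfies
\[
s\ge\gamma^2n/(41r)\ge3\beta n .
\]

The spines $S_1,\dots,S_s$ all have the same colour $c$.
Write $x_j=x_{S_j}$ and $y_j=y_{S_j}$.
Since $u_j\in P(S_j)\cap P(S_{j+1})$, with indices modulo $s$,
\[
x_1y_1u_1\,x_2y_2u_2\,\dots\,x_sy_su_s\,x_1
\]
is a cycle of colour $c$ in $\G$.
Each $x_ju_j$ is also an edge of colour $c$, so this cycle can bypass any set of the vertices $y_j$.
Let $Q$ be its vertex set, and let $U=\{y_1,\dots,y_s\}$.
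\end{proof}

\section{Proof of Lemma~\ref{lem:small}}\label{sec:small}
As in~\cite{KMN+18,LL21}, we apply the following theorem to an auxiliary graph on~$W$.

\begin{theorem}[S\'ark\"ozy~\cite{Sar11}]\label{thm:sarkozy}
Every $r$-edge-coloured graph with independence number $\alpha$ has a monochromatic cycle partition with at most $25(\alpha r)^2\log(\alpha r)$ cycles.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
A \emph{link} is a monochromatic path with two or three edges whose ends lie in $W$ and whose inner vertices lie in $U$.
Define a graph $H$ on $W$ by joining $v$ and $w$ if there are $2t$ internally disjoint links of one colour between them.
Give the edge $vw$ such a colour.

We claim that $H$ has no independent set of size $2r$.
Suppose that $I$ is one, and split it into $r$-sets $S_1$ and $S_2$.
For each pair in $I$ and each colour, take a maximal family of internally disjoint links of that colour joining the pair.
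Let $Z$ be the set of inner vertices of all these links.
Then $|Z|\le\binom{2r}{2}\cdot r\cdot4t\le8r^3t$, and every link with both ends in $I$ meets $Z$.

Each of the two sets $N^*(S_i,U)\sm Z$ has at least $2r^3t\ge2m$ vertices, so we can choose disjoint $m$-subsets of them.
By Lemma~\ref{lem:density}, there is an edge $u_1u_2$ with $u_i\in N^*(S_i,U)\sm Z$ for $i=1,2$.
The $r$ edges from $u_i$ to $S_i$ have distinct colours, as two of the same colour would form a link avoiding $Z$.
Hence, for $i=1,2$, some $v_i\in S_i$ is joined to $u_i$ in the colour of $u_1u_2$.
But then $v_1u_1u_2v_2$ is a link avoiding $Z$, and this contradiction proves the claim.

By Theorem~\ref{thm:sarkozy}, $H$ has a partition into at most $25(2r^2)^2\log(2r^2)\le300r^4\log r$ monochromatic cycles.
Regard a cycle consisting of one edge as two parallel edges, and leave single vertices as they are.
The cycles then have at most $|W|\le t$ edges in total.
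Replace these edges one at a time by links of the same colour with unused inner vertices.
Fewer than $2t$ vertices of $U$ are in use before any step, so one of the $2t$ available links is always free.
The resulting cycles are monochromatic and disjoint, lie in $\G[U\cup W]$, and cover~$W$.
\end{proof}

\end{document}
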